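\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\fy}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\LR}[1]{{\langle #1 \rangle}}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[An elementary proof of the nine set theorem]{An elementary proof of the nine set theorem\\ for the one-dimensional NLKG equation}
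\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krieger, Nakanishi and Schlag classified the even solutions of the focusing nonlinear Klein-Gordon (NLKG) equation on the line, with power $p>5$, up to energies slightly above that of the soliton. We prove their theorem from local wellposedness and standard estimates for the free equation. In one dimension the potential well can be described by the sup norm, and this description passes to hyperboloids. A Morawetz estimate then makes the Lorentz boost of the solution relatively small on one unit time interval, which is enough for scattering. Near the soliton, an inverse Darboux transform reduces matters to odd waves in a weak potential. The proof needs no profile decomposition, induction on energy, distorted Fourier transform, or invariant manifold.
\end{abstract}

\maketitle

\section{Introduction}

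We consider real-valued solutions of
\EQ{\label{eq:NLKG}
 u_{tt}-u_{xx}+u=f(u):=|u|^{p-1}u,\qquad (t,x)\in\R^{1+1},\quad p>5,
}
with $\vec u=(u,\dot u)$ in $\HH=H^1\times L^2(\R)$. The flow conserves
\[
 E(\vec u)=\int\Big[\frac12(\dot u^2+u_x^2+u^2)-\frac{|u|^{p+1}}{p+1}\Big]\,dx,
\]
and it has the equilibria $\pm Q$, where
\[
 Q(x)=\al\cosh^{-1/\beta}(\beta x),\qquad \al=\Big(\frac{p+1}2\Big)^{\frac1{p-1}},\quad \beta=\frac{p-1}2>2 .
\]
Solutions of $\Box y+y=0$, where $\Box=\p_t^2-\p_x^2$, are called \emph{free}. A function $v$ \emph{scatters} if it is defined for all large $t$ and $\|\vec v(t)-\vec y(t)\|_\HH\to0$ as $t\to\I$ for some free $y$ with data in $\HH$. The purpose of this paper is to give a simple proof of the following theorem of Krieger, Nakanishi and Schlag~\cite{KNS}.

\begin{thm}\label{thm:main}
Let $p>5$. There is $\e>0$ such that every solution of \eqref{eq:NLKG} with even data in $\HH$ and
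\EQ{\label{eq:Econd}
 E(\vec u)<E(Q,0)+\e^2
}
does exactly one of the following in forward time:
\begin{itemize}
\item it blows up in finite time;
\item it is global and scatters to zero, that is, $u$ scatters;
\item it is global and scatters to $\pm Q$, that is, $u-Q$ or $u+Q$ scatters.
\end{itemize}
The same holds in backward time, and each of the nine combinations of forward and backward behavior occurs for some even data satisfying \eqref{eq:Econd}.
\end{thm}

The sign in the third case, left implicit in \cite[Theorem~1.1]{KNS}, is forced by the symmetry $u\mapsto-u$. That paper also constructs a $C^1$ center-stable manifold and lists the solutions with $E(\vec u)=E(Q,0)$. We neither use nor reprove these two further results.

The proof in \cite{KNS} follows the scheme of Nakanishi and Schlag~\cite{NakS}. An ejection lemma and a sign functional lead to the one-pass theorem. Scattering to zero comes from the method of Kenig and Merle~\cite{KM}, with the profile decomposition and perturbation theory of Ibrahim, Masmoudi and Nakanishi~\cite{IMN}. Scattering to $Q$ comes from the distorted Fourier transform, local decay in the spirit of Mizumachi~\cite{Miz}, and the $L^q$ boundedness of wave operators. Of these ingredients we keep only a version of the one-pass theorem, which we prove. In particular, we do not assume the scattering theorem of \cite{IMN} below the ground state.

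Three observations replace the rest. First, the potential well can be described by the condition $\|u\|_\I<Q(0)-r$, with $r$ small. This follows from Bogomolny's completion of the square~\cite{Bog}. In the well the energy density is nonnegative, and the restriction of $u$ to a spacelike curve lies in the well again. Hence a Morawetz estimate of the type introduced by Nakanishi~\cite{Nak1,Nak2} for defocusing equations stays coercive for \eqref{eq:NLKG}.

Second, this estimate controls $t^{-1}(t\p_x+x\p_t)u$, and the boost $t\p_x+x\p_t$ commutes with the free equation. Smallness on a single unit time interval therefore makes the free evolution small forever, and the induction on energy of \cite{Nak1} becomes unnecessary. Boosts and hyperboloids are classical tools for small data, see Klainerman~\cite{Kl}, and our criterion extends the low frequency lemma of \cite{NakS,KNS}. The plan of pairing a Morawetz estimate with a scattering criterion is that of Dodson and Murphy~\cite{DM}. For radial Klein-Gordon equations in two and three dimensions, proofs of scattering without concentration compactness are due to Guo and Shen~\cite{GS} and to G\'omez and Krieger~\cite{GK}. They rely on the radial Sobolev inequality, which gives no decay on the line.

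Third, near $Q$ we use a Darboux transform, as in \cite{CGNT,KNS}, followed by a virial identity, as do Kowalczyk, Martel and Mu\~noz~\cite{KMM}. We apply one transform, and in the direction that gains a derivative, so no regularization is needed. The passage from local decay to Strichartz estimates follows Rodnianski and Schlag~\cite{RS}.

We also borrow the concavity argument of Levine and Payne--Sattinger~\cite{Lev,PS}, and the virial identity with a diamond-shaped cutoff from~\cite{NakS}.

The following standard facts are all that we use without proof. Implicit constants depend only on $p$, and $S(I)=L^p_t(I;L^{2p}_x)$.

\smallskip
(A) The Cauchy problem is locally wellposed in $\HH$, see \cite[Chapter~6]{CH}. Energy and evenness are conserved, and solutions depend continuously on the data on compact subintervals of the lifespan. If the maximal time $T_*$ is finite, then $\|\vec u(t)\|_\HH\to\I$ as $t\to T_*$. Data in $C_c^\I$ give $C^2$ solutions, and supports spread with speed at most one.

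\smallskip
(B) The Strichartz estimate (see \cite[Section~4]{IMN}) and H\"older's inequality give
\begin{gather}
 \|\vec y\|_{L^\I_t\HH}+\|y\|_{L^5_tL^{10}_x}+\|y\|_S\lec\|\vec y(0)\|_\HH+\|\Box y+y\|_{L^1_tL^2_x},\label{eq:Str}\\
 \|y\|_S^p\le\|y\|_{L^\I_{t,x}}^{p-5}\|y\|_{L^5_tL^{10}_x}^5.\label{eq:Hol}
\end{gather}
If the right-hand side of \eqref{eq:Str} is finite on $[0,\I)$, then $y$ scatters. Since $\|f(u)\|_{L^1_tL^2_x}=\|u\|_S^p$, a continuity argument gives $\eta_0>0$ such that a solution $u$ scatters whenever the free evolution of some $\vec u(T)$ has $S([T,\I))$ norm at most $\eta_0$.

\smallskip
(C) For free $y$ and $\Lambda\ge1$, Cauchy-Schwarz on $|\xi|>\Lambda$ and van der Corput's lemma on $|\xi|\le\Lambda$ give
\EQ{\label{eq:disp}
 \|y(t)\|_\I\lec\Lambda^{-1/2}\|\vec y(0)\|_\HH+C_\Lambda|t|^{-1/2}\|\vec y(0)\|_{L^1\times L^1}.
}
By density, $\|y(t)\|_\I\to0$ for all data in $\HH$. Thus the cases of Theorem~\ref{thm:main} exclude one another.

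\smallskip
(D) The Christ-Kiselev lemma~\cite{CK}: let $A(t,s)$ be a bounded, strongly continuous family of operators between Banach spaces $X,Y$. If $F\mapsto\int A(t,s)F(s)\,ds$ is bounded from $L^2_tX$ to $L^p_tY$ with $p>2$, then so is $F\mapsto\int_{s<t}A(t,s)F(s)\,ds$.

\section{Blowup and scattering vs.\ trapping}

In this section we show that a global solution which does not scatter ends up near $\pm Q$. Set $E_0=E(Q,0)$ and
\[
 G(s)=\frac{\beta}{p+1}|s|^{p+1},\qquad \Ga(g)=\int G(g)\,dx .
\]
Then
\EQ{\label{eq:norm}
 \tfrac12\|\vec u\|_\HH^2=E(\vec u)+\Ga(u)/\beta,
}
and $\Ga(Q)=E_0$ because $\|Q\|_{H^1}^2=\|Q\|_{p+1}^{p+1}$. Fix $M$ such that $\|\vec u\|_\HH\le M$ whenever $E(\vec u)$ and $\Ga(u)$ are at most $E_0+1$. We follow just two quantities, $\Ga(u)$ and $\|u\|_\I$.

\begin{thm}\label{thm:global}
Let $\de>0$ be small, let $r>0$ be sufficiently small depending on $\de$, and put $\e=r^2$. Let $u$ be an even solution on its maximal interval $[0,T_*)$ which satisfies \eqref{eq:Econd}.
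\begin{enumerate}
\item If $T_*=\I$, then $\Ga(u(t_0))\le E_0+\e^2$ at some time $t_0\ge0$. After any such time, $\Ga(u(t))\le E_0+\de$.
\item If $u$ does not scatter (which includes the case $T_*<\I$), then $\|u(t_0)\|_\I\ge\al-r$ at some time $t_0\ge0$. After any such time, $\|u(t)\|_\I\ge\al-\de$.
\end{enumerate}
\end{thm}

Lemma~\ref{lem:near} below shows that the two conclusions together confine $\vec u$ to a small neighborhood of $\pm(Q,0)$.

\subsection{Variational structure}
For $g\in H^1$ write
\[
 J(g)=E(g,0)=\int\Big[\frac12g'^2+W(g)\Big]dx,\qquad W(s)=\frac{s^2}2\big(1-|s/\al|^{p-1}\big).
\]
The potential $W$ is nonnegative on $[-\al,\al]$, and $Q'^2=2W(Q)$. For $0\le s\le\al$ let $B(s)=\int_0^s\sqrt{2W}$. Then
\EQ{\label{eq:B}
 2B(\al)=E_0,\qquad 2B(s)\le s^2,\qquad B(\al)-B(\al-r)\lec r^{3/2}.
}
Where $|g|\le\al$ we have $\frac12g'^2+W(g)=|B(|g|)'|+\frac12(|g'|-\sqrt{2W(g)})^2$. So if $\|g\|_\I\le\al$ and $-\I\le x_1<x_2\le\I$, then
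\EQ{\label{eq:Bog}
 \int_{x_1}^{x_2}\Big[\frac12g'^2+W(g)\Big]dx\ge\big|B(|g(x_2)|)-B(|g(x_1)|)\big|,
}
with equality on monotone pieces of $\pm Q$. Splitting the line at a maximum of $|g|$ and keeping the square, we also obtain
\EQ{\label{eq:barrier}
 \|g\|_\I=\al\implies J(g)-E_0\ge\frac12\big\||g'|-\sqrt{2W(g)}\big\|_2^2 .
}

Now let $g\ne0$ be arbitrary and $\la=\al/\|g\|_\I$. We have $\la^{-2}J(\la g)=J(g)+\beta^{-1}(1-\la^{2\beta})\Ga(g)$, which we rearrange as
\EQ{\label{eq:scale}
 \la^{-2}\big[J(\la g)-E_0\big]+d(\la)=J(g)-E_0+\frac{1-\la^{2\beta}}\beta\big[\Ga(g)-E_0\big].
}
Here $d(\la)=E_0[\la^{-2}-1+(\la^{2\beta}-1)/\beta]$. Since $d(1)=d'(1)=0$ and $d''\gec1$, we have $d(\la)\gec(\la-1)^2$. The first term in \eqref{eq:scale} is nonnegative by \eqref{eq:barrier}.

\begin{lem}\label{lem:well}
There is $c_0>0$ such that for all small $r>0$, the conditions $J(g)\le E_0+r^4$ and $\|g\|_\I\le\al-r$ imply
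\[
 \Ga(g)\le E_0,\qquad \Ga(g)\le(1-c_0r)\|g'\|_2^2 .
\]
\end{lem}
\begin{proof}
We may assume $g\neq0$. Then $\la-1\ge r/\al$. If $\Ga(g)>E_0$, then \eqref{eq:scale} gives $r^2\lec r^4$, which is false for small $r$. So $\Ga(g)\le E_0$ and $\|g\|_{H^1}\le M$. Next, \eqref{eq:barrier} applied to $\la g(\la^2x)$ gives
\[
 \frac{\la^{2\beta}-1}\beta\,\Ga(g)\le\frac{\la^4-1}2\|g'\|_2^2+r^4 .
\]
From $(\al/\la)^4=\|g\|_\I^4\le M^2\|g'\|_2^2$ we get $(\la^4-1)\|g'\|_2^2\gec1-\la^{-4}\gec r$. Therefore
\[
 \frac{2(\la^{2\beta}-1)}{\beta(\la^4-1)}\,\Ga(g)\le(1+Cr^3)\|g'\|_2^2 .
\]
The factor on the left is the mean of $s^{\beta/2-1}$ over $[1,\la^4]$. As $\beta>2$, it is at least $1+cr$.
\end{proof}

\begin{lem}\label{lem:near}
For each $\nu>0$ there is $\de>0$ such that every even $\vec u\in\HH$ with
\[
 E(\vec u)\le E_0+\de,\qquad \Ga(u)\le E_0+\de,\qquad \|u\|_\I\ge\al-\de
\]
lies within distance $\nu$ of $(Q,0)$ or $(-Q,0)$.
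\end{lem}
\begin{proof}
Let $\vec u_n$ satisfy the hypotheses with $\de_n\to0$. By \eqref{eq:norm},
\EQ{\label{eq:limsup}
 \limsup\|\vec u_n\|_\HH\le\|Q\|_{H^1}.
}
Since $\la_n=\al/\|u_n\|_\I\le1+o(1)$, the right-hand side of \eqref{eq:scale} is at most $o(1)$. Hence $\la_n\to1$ and $J(\la_nu_n)\to E_0$. Choose $x_n$ and signs so that $\phi_n=\pm\la_nu_n(\cdot+x_n)$ has $\phi_n(0)=\al$. Along a subsequence, $\phi_n\to\phi$ weakly in $H^1$ and locally uniformly.

By \eqref{eq:barrier}, $|\phi_n'|-\sqrt{2W(\phi_n)}\to0$ in $L^2$, so $|\phi'|\le\sqrt{2W(\phi)}$ almost everywhere. To descend from $\phi(0)=\al$ to a level $s\in(0,\al)$, the function $\phi$ thus needs a distance of at least $\int_s^\al(2W)^{-1/2}$. This is exactly the distance that $Q$ needs, so $\phi\ge Q$. Since $\Ga(\phi)\le E_0=\Ga(Q)$ by Fatou's lemma, $\phi=Q$. Now \eqref{eq:limsup} gives $\pm\vec u_n(\cdot+x_n)\to(Q,0)$ strongly. Finally $u_n(-x_n)=u_n(x_n)$ yields $Q(2x_n)\to\al$, so $x_n\to0$.
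\end{proof}

\subsection{Blowup outside the well}
We prove part (1) of Theorem~\ref{thm:global}. Let $T_*=\I$, $E_1=E_0+\e^2$ and $y(t)=\|u(t)\|_2^2$. The equation and \eqref{eq:norm} give
\EQ{\label{eq:yy}
 \tfrac14\ddot y=\|\dot u\|_2^2+\Ga(u)-E(\vec u)=\|\dot u\|_2^2+\tfrac\beta2\|\vec u\|_\HH^2-(\beta+1)E(\vec u).
}
Suppose that $\Ga(u(t))>E_1$ for all large $t$. Then $\ddot y\ge4(E_1-E(\vec u))>0$, so $y\to\I$. By the second expression in \eqref{eq:yy}, $\ddot y\ge8\|\dot u\|_2^2$ for large $t$, whence $y\ddot y\ge2\dot y^2$. Thus $1/y$ is eventually positive and concave, and it tends to zero. This is impossible. Hence $\Ga(u(t))\le E_1$ at arbitrarily large times.

Now let $\Ga(u(t_0))\le E_1$, and suppose that $\Ga(u)>E_0+\de$ at a later time. That time lies in a bounded interval $(t_1,t_2)$ on which $\Ga(u)>E_1$, with equality at both ends. At the ends, \eqref{eq:scale} gives $J(u)\ge E_0-\e^2/2$, so $\|\dot u\|_2^2\le3\e^2$ and $|\dot y|\lec\e$. By \eqref{eq:yy},
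\[
 \int_{t_1}^{t_2}\big[\Ga(u(t))-E_1\big]\,dt\lec\e .
\]
On the other hand $|\frac{d}{dt}\Ga(u)|\le\beta\|u\|_{2p}^p\|\dot u\|_2\lec1$ as long as $\Ga(u)\le E_0+1$. So the integral is $\gec\de^2$, a contradiction if $\e\ll\de^2$. \qed

\subsection{A scattering criterion}
For $t,R>0$ define
\begin{gather*}
 Du=u_x+\frac xtu_t,\qquad \EE(t,R)=\int_{|x|>R}(u_t^2+u_x^2+u^2)\,dx,\\
 \ZZ(t)=\int_{|x|<t}\big[(Du)^2+G(u)\big]\,dx+\EE(t,t).
\end{gather*}

\begin{lem}\label{lem:crit}
There is $\eta\in(0,1)$, depending only on $p$, with the following property. If $T\ge1/\eta$ and $u$ is a solution with $\|\vec u\|_\HH\le M$ on $[T,T+1]$ and $\int_T^{T+1}\ZZ\,dt\le\eta^2$, then $u$ scatters.
\end{lem}
\begin{proof}
Let $I=[T,T+1]$ and pick $T'\in I$ with $\EE(T',T')\le\eta^2$. Fix $\chi\in C_c^\I(-2,2)$ equal to $1$ on $[-1,1]$, and let $y$ be the free solution with $\vec y(T')=\chi(x/T')\vec u(T')$. Since $\|f(u(t))\|_2^2\lec\ZZ(t)$, the estimate \eqref{eq:Str} gives $\|\vec u-\vec y\|_\HH\lec\eta$ on $I$. For $t\in I$ the support of $y$ lies in $|x|\le5T$. Therefore
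\[
 Z:=ty_x+xy_t\quad\text{satisfies}\quad\|Z\|_{L^2(I\times\R)}\lec\eta T .
\]
Now $Z$ is a free solution with data in $L^2\times H^{-1}$. Write $\widehat Z(t,\xi)=\sum_\pm A_\pm(\xi)e^{\pm it\LR\xi}$, where $\LR\xi=\sqrt{1+\xi^2}$. Since $|\int_Ie^{2it\LR\xi}dt|\le\sin1<1$, we have $\int_I|\widehat Z|^2dt\gec|A_+|^2+|A_-|^2$. Hence
\[
 \|Z(0)\|_2+\|Z_t(0)\|_{H^{-1}}\lec\eta T .
\]
At $t=0$ one has $Z=xy_t$ and $Z_t=(\p_x^2-1)(xy)-y_x$. As $\eta T\ge1$, it follows that $\|x\vec y(0)\|_{L^2\times L^2}\lec\eta T$. The inequality $\|g\|_1^2\lec\|g\|_2\|xg\|_2$ then gives $\|\vec y(0)\|_{L^1\times L^1}\lec(\eta T)^{1/2}$. By \eqref{eq:disp},
\[
 \sup_{t\ge T}\|y(t)\|_\I\lec\Lambda^{-1/2}+C_\Lambda\eta^{1/2}.
\]
Take $\Lambda$ large and then $\eta$ small. Since $p>5$, \eqref{eq:Str} and \eqref{eq:Hol} give $\|y\|_{S([T,\I))}\le\eta_0/2$. The free evolution of $\vec u(T')$ differs from $y$ by $O(\eta)$ in $S$, so (B) applies.
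\end{proof}

\subsection{Scattering inside the well}
We define the well as the following open set of even data:
\[
 \WW=\{\vec u\in\HH\text{ even}\mid E(\vec u)<E_0+r^4,\ \|u\|_\I<\al-r\}.
\]
By Lemma~\ref{lem:well}, $\|\vec u\|_\HH\le M$ on $\WW$.

We need two consequences of the local conservation laws. We derive them for $C_c^\I$ data, and they extend to $\HH$ by (A). With $e=\frac12(u_t^2+u_x^2)+W(u)$ and $m=u_tu_x$, the laws read
\EQ{\label{eq:cons}
 e_t=m_x,\qquad m_t=(e-2W(u))_x .
}
Suppose first that $\|u\|_\I<\al$ at all times from $t'$ to $t$. Then $|m|\le e$, so the energy in $|x|>R+|t-t'|$ at time $t$ is at most the energy in $|x|>R$ at time $t'$. If the latter is at most $B(\al/2)$, then \eqref{eq:Bog} gives $|u|\le\al/2$ in the former region, and so $u^2\lec W(u)$ there. Thus
\EQ{\label{eq:ext}
 \int_{|x|>R}e(t',x)\,dx\le\si\le B(\al/2)\implies\EE(t,R+|t-t'|)\lec\si .
}
Next, put $\ell=(uu_t)_t-(uu_x)_x=u_t^2-u_x^2-u^2+|u|^{p+1}$. Then
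\[
 e=u_t^2+G(u)-\ell/2,\qquad e-2W(u)=u_x^2-G(u)+\ell/2 .
\]
Let $a$, $b$ and $q=(a_t+b_x)/2$ be bounded Lipschitz functions of $(t,x)$. Integrating by parts in \eqref{eq:cons}, we find that the terms containing $\ell$ cancel, and
\EQ{\label{eq:mult}
 \frac d{dt}\int(ae+bm+quu_t)\,dx&=\int\big[a_t(u_t^2+G(u))+(b_t-a_x)m-b_x(u_x^2-G(u))\big]dx\\
 &\quad+\int u(q_tu_t-q_xu_x)\,dx .
}
We fix $\psi\in C_c^\I(\R)$ with $\psi(s)=s$ for $|s|\le1$.

\begin{prop}\label{prop:scat}
If $\vec u(t)\in\WW$ for all $t$ close to $T_*$, then $T_*=\I$ and $u$ scatters.
\end{prop}
\begin{proof}
The solution is bounded in $\HH$, so $T_*=\I$. Let $\si>0$ be small. Fix a time from which on $\vec u\in\WW$, and choose $T_0\ge1/\eta$ so that at this time the energy in $|x|>T_0$ is at most $\si$. Translate this time to $t=T_0$. By \eqref{eq:ext}, $\EE(t,t)\lec\si$ for all $t\ge T_0$. For $T>T_0$ let $\Omega=\{T_0<t<T,\ |x|<t\}$ and
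\[
 A=\iint_\Omega(Du)^2\,\frac{dx\,dt}t,\qquad P=\iint_\Omega G(u)\,\frac{dx\,dt}t .
\]
With $b=\psi(x/t)$ and $a=b^2/2$, the right-hand side of \eqref{eq:mult} equals
\[
 -\frac1t\int_{|x|<t}\Big[(Du)^2-\Big(1-\frac{x^2}{t^2}\Big)G(u)\Big]dx+O\Big(\frac\si t+\frac1{t^2}\Big),
\]
while the integral on the left is $O(1)$. Hence
\EQ{\label{eq:Mor}
 A-P\le C(1+\si\log T).
}
We claim that, with $\theta=1-c_0r$,
\EQ{\label{eq:coer}
 P\le\theta A+CT_0 .
}
Together, \eqref{eq:Mor} and \eqref{eq:coer} give
\[
 \int_{T_0}^T\ZZ(t)\,\frac{dt}t\lec r^{-1}(T_0+\si\log T).
\]
If $u$ did not scatter, Lemma~\ref{lem:crit} would bound the left-hand side from below by $(\eta^2-o(1))\log T$ as $T\to\I$. This is a contradiction if $\si\ll r\eta^2$.

It remains to prove \eqref{eq:coer}, for which we only use that $\vec u\in\WW$ on $[T_0,T]$. As $\WW$ is open, we may assume that the data are in $C_c^\I$. For $T_0<\tau<T$ set
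\[
 \ga(x)=\min\big(\sqrt{\tau^2+x^2},\,T\big),\qquad g(x)=u(\ga(x),x).
\]
Then $g$ is even and $\|g\|_\I\le\al-r$. The form $e\,dx+m\,dt$ is closed and $|\ga'|\le1$, so
\[
 E(\vec u)=\int(e+\ga'm)(\ga(x),x)\,dx=J(g)+\frac12\int(1-\ga'^2)\,u_t(\ga(x),x)^2\,dx\ge J(g).
\]
Thus Lemma~\ref{lem:well} applies to $g$, and in particular $\|g\|_2\le M$.

Given $R>0$, replace $g$ on $|x|>R$ by the monotone tails of translates of $\pm Q$ that match $g$ at $\pm R$, or by zero if $g(R)=0$. This does not increase $\|g\|_\I$, and by \eqref{eq:Bog} it does not increase $J(g)$. The new tails contribute $2B(|g(R)|)\le g(R)^2$ to $\int g'^2$. Lemma~\ref{lem:well}, applied to the modified function, therefore gives
\[
 H(R):=\int_{-R}^R\big[G(g)-\theta g'^2\big]dx\le g(R)^2 .
\]
Let $R_\tau=\sqrt{T^2-\tau^2}$ and $\omega(x)=\tau/(\tau^2+x^2)$. For $x>0$ we have $0\le-\omega'\le\tau^{-2}$, so
\[
 \int_{-R_\tau}^{R_\tau}\big[G(g)-\theta g'^2\big]\omega\,dx=\omega(R_\tau)H(R_\tau)-\int_0^{R_\tau}\omega'H\,dx\le\frac{\al^2\tau}{T^2}+\frac{M^2}{\tau^2}.
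\]
On $|x|<R_\tau$ we have $g'=Du$, and the substitution $t=\sqrt{\tau^2+x^2}$ turns $dx\,dt/t$ into $\omega\,dx\,d\tau$. Integrating over $T_0<\tau<T$, we see that the part of $\Omega$ where $t^2-x^2>T_0^2$ contributes at most $C$ to $P-\theta A$. The rest of $\Omega$ has width at most $2T_0^2/t$ at time $t$, so it contributes at most $2G(\al)T_0$. This proves \eqref{eq:coer}.
\end{proof}

\subsection{Absence of returning orbits}
We prove part (2) of Theorem~\ref{thm:global}. Suppose that $u$ does not scatter. By Proposition~\ref{prop:scat}, $\|u(t)\|_\I\ge\al-r$ at times arbitrarily close to $T_*$. It therefore suffices to consider a bounded interval $(t_1,t_2)$ with
\[
 \vec u(t)\in\WW\quad(t_1<t<t_2),\qquad\|u(t_1)\|_\I=\|u(t_2)\|_\I=\al-r,
\]
and to show that $\|u\|_\I\ge\al-\de$ on it. Set
\[
 K(u)=\|u_x\|_2^2-\Ga(u),\qquad\mathcal K=\int_{t_1}^{t_2}K(u(t))\,dt .
\]
By Lemma~\ref{lem:well}, $K(u)\ge c_0r\|u_x\|_2^2$ on $[t_1,t_2]$.

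Let $I\subset[t_1,t_2]$ have length one. Translate $I$ to $[T,T+1]$ and let $T\to\I$. By dominated convergence, $\int_T^{T+1}\ZZ\,dt$ tends to $\int_I[\|u_x\|_2^2+\Ga(u)]\,dt$, which is at most $2\int_I\|u_x\|_2^2\,dt$. By Lemma~\ref{lem:crit} the limit is at least $\eta^2$. Hence
\EQ{\label{eq:Klow}
 t_2-t_1\lec1+\mathcal K/r .
}

Next we estimate the solution at the ends. Let $g=u(t_j)$, $j=1,2$. By Lemmas~\ref{lem:well} and~\ref{lem:near}, $g$ is as close to $\pm Q$ as we wish if $r$ is small. So $|g|\le(\al+Q(1))/2<\al-r$ on $|x|\ge1$. In particular $g^2\lec W(g)$ there, and $|g|$ attains its maximum in $(-1,1)$. For $R\ge1$ let $\Phi(R)=\int_{|x|>R}[\frac12g'^2+W(g)]\,dx$. By \eqref{eq:Bog}, the interval $[-R,R]$ contributes at least $2B(\al-r)-2B(|g(R)|)$ to $J(g)$. So \eqref{eq:Econd} and \eqref{eq:B} give, for almost every $R\ge1$,
\[
 \tfrac12\|\dot u(t_j)\|_2^2+\Phi(R)\le Cr^{3/2}+g(R)^2\le Cr^{3/2}-C\Phi'(R).
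\]
Letting $R\to\I$ in the first inequality, and integrating the differential inequality for $\Phi$, we obtain
\EQ{\label{eq:ends}
 \|\dot u(t_j)\|_2\lec r^{3/4},\qquad\Phi(R)\lec r^{3/2}+e^{-R/C}.
}

Let $R(t)=r^{-1/4}+\min(t-t_1,t_2-t)$. By \eqref{eq:ends} and \eqref{eq:ext}, $\EE(t,R(t))\lec r^{3/2}$ on $[t_1,t_2]$. We use \eqref{eq:mult} with $a=0$ and $b=R(t)\psi(x/R(t))$. On $|x|<R(t)$ we have $b=x$ and $q=\frac12$, and the first derivatives of $b$ and $q$ are $O(1)$ everywhere. So the right-hand side of \eqref{eq:mult} is $-K(u)+O(r^{3/2})$. At $t=t_j$ the integral on the left is $O(r^{-1/4}\|\dot u(t_j)\|_2)=O(r^{1/2})$. With \eqref{eq:Klow} this yields
\[
 \mathcal K\lec r^{1/2}+r^{3/2}(t_2-t_1)\lec r^{1/2}+r^{1/2}\mathcal K,\qquad\text{hence}\quad\mathcal K\lec r^{1/2}.
\]

Finally, suppose that $\|u\|_\I<\al-\de$ somewhere in $(t_1,t_2)$. Since
\[
 \|u(t)-u(t')\|_\I^2\le\|u(t)-u(t')\|_2\|u_x(t)-u_x(t')\|_2\le2M^2|t-t'|,
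\]
there is a subinterval of length $\gec\de^2$ on which $\al-\de\le\|u\|_\I\le\al-\de/2$. There $\|u_x\|_2\ge\|u\|_\I^2/M\gec1$, and Lemma~\ref{lem:well} with $\de/2$ in place of $r$ gives $K(u)\gec\de$. Thus $\de^3\lec\mathcal K\lec r^{1/2}$, which is false for $r\ll\de^6$. This completes the proof of Theorem~\ref{thm:global}. \qed

\section{Even solutions near the soliton}

Writing $u=Q+v$ and $V=Q^{p-1}$ turns \eqref{eq:NLKG} into
\EQ{\label{eq:v}
 \ddot v+L_+v=N:=f(Q+v)-f(Q)-pVv,\qquad L_+=-\p_x^2+1-pV .
}
We split $N=f(v)+N_1$. By Taylor's formula, and since $f\in C^3$,
\EQ{\label{eq:N1}
 |N_1|=v^2\Big|\int_0^1(1-s)\big[f''(Q+sv)-f''(sv)\big]ds\Big|\lec Qv^2\qquad\text{for }|v|\le1 .
}
The main result of this section is that trapping implies scattering.

\begin{prop}\label{prop:trap}
There is $\nu>0$ such that if $u=Q+v$ is an even solution with $\|\vec v(t)\|_\HH\le\nu$ for all $t\ge0$, then $v$ scatters.
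\end{prop}

\subsection{The inverse Darboux transform}
Let $\ka=\beta+1$ and $k=\sqrt{\ka^2-1}$, so that $V=\ka\cosh^{-2}(\beta x)$. Put
\[
 h=\ka\tanh(\beta x),\qquad U=\p_x+h,\qquad U^*=-\p_x+h .
\]
From $h^2-h'=\ka^2-pV$ and $h^2+h'=\ka^2-V$ we read off
\EQ{\label{eq:fact}
 L_+=U^*U-k^2,\qquad L_-:=-\p_x^2+1-V=UU^*-k^2,\qquad L_+U^*=U^*L_- .
}
Let $\rho$ be the positive multiple of $\cosh^{-\ka/\beta}(\beta x)$ with $\|\rho\|_2=1$. Then $U\rho=0$ and $L_+\rho=-k^2\rho$. For even $g$ define
\[
 g^\perp=g-\LR{g|\rho}\rho,\qquad \TT g(x)=\frac1{\rho(x)}\int_x^\I\rho\,g^\perp\,dx' .
\]
Then $U^*\TT g=g^\perp$. Since $\rho g^\perp$ is even and has integral zero, $\TT g$ is odd. As $\rho\simeq e^{-\ka|x|}$, we have $|\TT g|\lec e^{-|\cdot|}*|g^\perp|$ for $x\ge0$, and by symmetry for all $x$. Young's inequality and $(\TT g)'=h\TT g-g^\perp$ now give
\EQ{\label{eq:T}
 &\|\TT g\|_2\lec\|g\|_1,\qquad\|\TT g\|_{H^{j+1}}\lec\|g\|_{H^j}\quad(j=0,1),\\
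 &\|\LR x^2\TT g\|_{H^1}\lec\|\LR x^2g\|_2 .
}
For an even solution of \eqref{eq:v} set $\mu=\LR{v|\rho}$ and $z=\TT v$. Then
\EQ{\label{eq:sys}
 v=\mu\rho-z_x+hz,\qquad\ddot\mu-k^2\mu=\LR{N|\rho},\qquad\ddot z+L_-z=\TT N .
}
For the last equation, note that $\ddot z+L_-z-\TT N$ is odd and is annihilated by $U^*$, by \eqref{eq:fact}. It vanishes because the kernel of $U^*$ is spanned by the even function $1/\rho$.

\subsection{Two linear estimates}
The potential of $L_-$ is weak enough for a direct virial argument on odd functions.

\begin{lem}\label{lem:virial}
If $\vec z\in C([0,T];H^2\times H^1)$ is odd and $\ddot z+L_-z=F\in C([0,T];L^2)$, then
\[
 \int_0^T\!\!\int Q\,(z^2+z_x^2)\,dx\,dt\lec\|\vec z\|_{L^\I_t\HH}\big(\|\vec z\|_{L^\I_t\HH}+\|F\|_{L^1_tL^2_x}\big).
\]
\end{lem}
\begin{proof}
All integrals in $x$ are over $(0,\I)$. Since $\beta>2$,
\[
 \frac12\int x^2|V'|\,dx=\int xV\,dx=\frac{\beta+1}{\beta^2}\log2<1 .
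\]
So we can fix $\ga\in(0,\frac14)$ with $\vartheta:=\frac12\int x^2e^{2\ga x}|V'|\,dx<1$. Let $\fy(x)=\int_0^xe^{-2\ga x'}dx'$ and $w=e^{-\ga x}z$. Integration by parts produces no boundary terms, because $\fy(0)=z(t,0)=0$. It gives
\[
 -\frac d{dt}\int\dot z\big(\fy z_x+\tfrac12\fy'z\big)=\int\big(\fy'z_x^2-\tfrac14\fy'''z^2\big)-\frac12\int\fy|V'|z^2-\int F\big(\fy z_x+\tfrac12\fy'z\big).
\]
The first integral on the right equals $\int e^{-2\ga x}(z_x^2-\ga^2z^2)=\int w_x^2$. Moreover $\fy\le x$ and
\[
 z(t,x)^2\le xe^{2\ga x}\int w_x^2 .
\]
Hence $\frac12\int\fy|V'|z^2\le\vartheta\int w_x^2$. The same pointwise bound, with $Q\lec e^{-x}$ and $z_x=e^{\ga x}w_x+\ga z$, gives $\int Q(z^2+z_x^2)\lec\int w_x^2$. Since $\fy$ and $\fy'$ are bounded, integration in $t$ finishes the proof.
\end{proof}

The free equation has a threshold resonance, but sources of mean zero do not excite it.

\begin{lem}\label{lem:free}
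Let $\Box y+y=F_1+F_2$ on $[0,T)$, where $\int F_2(t,x)\,dx=0$ for all $t$. Then
\[
 \|y\|_S\lec\|\vec y(0)\|_\HH+\|F_1\|_{L^1_tL^2_x}+\|\LR x^2F_2\|_{L^2_{t,x}} .
\]
If $T=\I$ and the right-hand side is finite, then $y$ scatters.
\end{lem}
\begin{proof}
By (B) we may assume $\vec y(0)=0$ and $F_1=0$. Let $F$ have mean zero in $x$ and compact support in $t$, and let $\tilde F(\tau,x)$ be its Fourier transform in $t$. The spatial Fourier transform of $\int e^{\mp it\LR{\p_x}}F(t)\,dt$ is
\[
 \int(e^{-ix\xi}-1)\tilde F(\pm\LR\xi,x)\,dx=O\Big(\frac{|\xi|}{\LR\xi}\big\|\LR x^2\tilde F(\pm\LR\xi,\cdot)\big\|_2\Big).
\]
Substitute $\tau=\LR\xi$, for which $|d\tau|=|\xi|\LR\xi^{-1}|d\xi|$, and use Plancherel's theorem in $t$. This gives
\EQ{\label{eq:Kato}
 \Big\|\int e^{\mp it\LR{\p_x}}F(t)\,dt\Big\|_2\lec\|\LR x^2F\|_{L^2_{t,x}} .
}
By \eqref{eq:Str}, the $S$ norm of $\int\LR{\p_x}^{-1}\sin((t-s)\LR{\p_x})F(s)\,ds$ obeys the same bound. By (D), so does that of the integral over $s<t$. Finally, \eqref{eq:Kato} for $F=1_{[t_1,t_2]}F_2$, with $t_1,t_2\to\I$, is the Cauchy criterion for scattering.
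\end{proof}

\subsection{Proof of Proposition~\ref{prop:trap}}
On a finite interval $[0,T]$ let
\[
 X^2=\int_0^T\Big[\mu^2+\dot\mu^2+\int Q(z^2+z_x^2)\,dx\Big]dt,\qquad Y=\|v\|_{S([0,T])}.
\]
By \eqref{eq:T}, $\|\vec z\|_{H^2\times H^1}\lec\nu$. By \eqref{eq:sys}, $\iint Qv^2\lec X^2$. So \eqref{eq:N1} gives
\[
 \|N_1\|_{L^1_{t,x}}\lec X^2,\qquad\|\LR x^2N_1\|_{L^2_{t,x}}\lec\nu X,\qquad\|f(v)\|_{L^1_tL^2_x}=Y^p .
\]
In particular $\|\TT N\|_{L^1_tL^2_x}+\|\LR{N|\rho}\|_{L^1_t}\lec X^2+Y^p$. Lemma~\ref{lem:virial} and the identity
\[
 \frac d{dt}(\mu\dot\mu)=\dot\mu^2+k^2\mu^2+\mu\LR{N|\rho}
\]
yield $X^2\lec\nu^2+\nu(X^2+Y^p)$. For small $\nu$ this implies $X\lec\nu+Y^p$.

Now write the equation for $z$ as
\[
 \Box z+z=F_1+F_2,\qquad F_1=\TT f(v),\quad F_2=Vz+\TT N_1 .
\]
By \eqref{eq:T}, $\|F_1\|_{L^1_tH^1_x}\lec Y^p$ and $\|\LR x^2F_2\|_{L^2_tH^1_x}\lec X$. Both the odd function $F_2$ and its derivative $\p_xF_2$ have mean zero. So Lemma~\ref{lem:free} applies to $z$ and to $z_x$, and
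\[
 Y\lec\|\mu\|_{L^p_t}+\|z\|_S+\|z_x\|_S\lec\nu+X+Y^p\lec\nu+Y^p .
\]
By continuity in $T$ we conclude that $X+Y\lec\nu$ for all $T$.

It follows from Lemma~\ref{lem:free} that $z$ and $z_x$ scatter. Also $\mu,\dot\mu\to0$, since both are square integrable and Lipschitz. In view of \eqref{eq:sys}, it only remains to check that $hy$ scatters whenever $y$ is free with data in $\HH$. Scattering is preserved under limits in $L^\I_t\HH$, so we may assume that the data of $y$ have Fourier transforms in $C_c^\I(\R\setminus\{0\})$. Two integrations by parts in $\xi$ give $|y|+|y_x|\le C_y\LR x^2\LR t^{-2}$. Hence $(\Box+1)(hy)=-2h'y_x-h''y$ belongs to $L^1_tL^2_x$, and $hy$ scatters by (B). \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\nu<\|Q\|_{H^1}$ as in Proposition~\ref{prop:trap}. Then take $\de$ small enough for Lemma~\ref{lem:near}, for Theorem~\ref{thm:global}, and for \eqref{eq:eject} below. Finally take $r$ and $\e=r^2$ as in Theorem~\ref{thm:global}.

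Let $u$ be an even solution satisfying \eqref{eq:Econd} which is global in forward time and does not scatter to zero. By Theorem~\ref{thm:global} and Lemma~\ref{lem:near}, $\vec u(t)$ is within $\nu$ of $\pm(Q,0)$ for all large $t$. The sign is constant by continuity. Proposition~\ref{prop:trap}, applied to a time translate of $\pm u$, shows that $u$ scatters to $\pm Q$. This proves the trichotomy, and time reversal gives it for $t\to-\I$.

To realize the nine combinations, consider the data
\[
 \vec u(0)=\big(Q+s(a_++a_-)\rho,\ sk(a_+-a_-)\rho\big),\qquad(a_+,a_-)\in[-1,1]^2 .
\]
Fix $s\in(0,\de]$ so small that all of them satisfy \eqref{eq:Econd}, $\Ga(u(0))\le E_0+\e^2$ and $\|u(0)\|_\I\ge\al-r$. Then Theorem~\ref{thm:global} applies with $t_0=0$. Together with \eqref{eq:norm}, (A) and (C), it shows that in forward time
\begin{align*}
 u\text{ blows up}&\iff\Ga(u(t))>E_0+\de\ \text{ for some }t>0,\\
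 u\text{ scatters to zero}&\iff\|u(t)\|_\I<\al-\de\ \text{ for some }t>0 .
\end{align*}
By continuous dependence, both conditions are open in $(a_+,a_-)$.

The linearization of \eqref{eq:v} with these data has the solution $v_0=s(a_+e^{kt}+a_-e^{-kt})\rho$, and $\|\vec v_0(t)\|_\HH\le C_1se^{kt}$ for $t\ge0$. Since $L_+\ge-k^2$ by \eqref{eq:fact}, the spectral theorem bounds the linearized flow on $\HH$ by $Ce^{k|t|}$. Moreover $\|N\|_2\lec\|v\|_{H^1}^2$ when $\|v\|_{H^1}\le1$. As long as $\|\vec v(t)\|_\HH\le2C_1se^{kt}\le1$, Duhamel's formula therefore gives
\[
 \|\vec v(t)-\vec v_0(t)\|_\HH\lec\int_0^te^{k(t-t')}(se^{kt'})^2\,dt'\lec(se^{kt})^2 .
\]
By continuity this holds up to the time $t_*$ at which $se^{kt_*}=\sqrt\de$. Thus $u(t_*)=Q+a_+\sqrt\de\,\rho+O_{H^1}(\de)$. Since $\rho>0$, and $Q\le Q(1)<\al$ on $|x|\ge1$, we find for small $\de$ that
\EQ{\label{eq:eject}
 a_+=1&\implies\Ga(u(t_*))\ge E_0+c\sqrt\de>E_0+\de,\\
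 a_+=-1&\implies\|u(t_*)\|_\I\le\al-c\sqrt\de<\al-\de .
}
So in forward time $a_+=1$ leads to blowup, and $a_+=-1$ to scattering to zero. Time reversal exchanges $a_+$ and $a_-$, so $a_-=\pm1$ decides the backward behavior in the same way.

The four corners of the square now give the four combinations of blowup and scattering to zero. Along each side, the behavior in one time direction is fixed. In the other direction, one endpoint blows up and the other scatters to zero. A segment is not the union of two disjoint nonempty open sets, so some point of the side scatters to $\pm Q$ in that direction. The four sides thus give four more combinations. The center of the square is $Q$ itself, which gives the ninth. \qed

\end{document}
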